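\documentclass[reqno]{amsart}
\usepackage{amssymb,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{asss}[thm]{Assumptions}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\ee}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gau}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Sharp smoothing for Lipschitz cascades]{Hypocoercivity estimates via blow-up:\\ a necessary and sufficient condition for sharp smoothing}
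\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{hypoelliptic diffusions, H\"ormander conditions, singular L\'evy measures, smoothing estimates, Liouville theorems, long-time decay}

\begin{abstract}
We consider drift-diffusion equations in which a L\'evy operator acts on one group of variables and a Lipschitz drift with cascade structure transmits its effect to the others. We give a necessary and sufficient condition for bounded-to-Lipschitz smoothing in the sharp time scale: the symbol of the diffusion must be non-degenerate, and the drift must not be flat along its trajectories. The L\'evy measure may be singular or one-sided, and the Jacobian of the drift may be discontinuous or change sign. The condition on the drift holds when the convex hull of each transmitting Jacobian block consists of matrices of full rank. In that case we also prove weighted estimates and, given a Lyapunov function, exponential decay in long time. A smooth example shows that pointwise full rank does not suffice for smoothing.
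\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

We study short-time smoothing and long-time decay for the linear equation
\begin{equation}\label{TE}
\partial_tu=\cL u+H(t,x)\cdot Du,\qquad t>0,\ x\in\R^N,
\end{equation}
and for the Fokker--Planck equation
\begin{equation}\label{FPE}
\partial_tm=\cL^*m-\operatorname{div}(H(t,x)m).
\end{equation}
The variable is split as $x=(x^0,\dots,x^r)$, with $x^i\in\R^{d_i}$, and $\cL$ is a L\'evy operator acting on $x^0$:
\begin{equation}\label{levy}
\cL u=\tr(AD^2_{x^0}u)+\int_{\R^{d_0}}\bigl(u(x+z)-u(x)-Du(x)\cdot z\,\mathbf 1_{|z|\le1}\bigr)\nu(dz).
\end{equation}
Here $A\ge0$ and $\nu$ is a L\'evy measure. The drift $H=(H^0,\dots,H^r)$ is a \emph{Lipschitz cascade}: it is Borel, Lipschitz in $x$ uniformly in $t$, $H(\cdot,0)$ is locally integrable on $[0,\infty)$, and $D_{x^j}H^i=0$ for $j<i-1$. Kinetic equations have $r=1$, and chains of oscillators have larger $r$.

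Let $Z$ be the L\'evy process generated by $\cL$, and let
\begin{equation}\label{SDE}
dX^{s,x}_t=H(t,X^{s,x}_t)\,dt+dZ_t,\quad X^{s,x}_s=x,\qquad P_{s,t}f(x)=\E f(X_t^{s,x}).
\end{equation}
By solutions of \eqref{FPE} we mean the measures $m(t)=m(0)P_{0,t}$. After reversing time in $H$, the solutions of \eqref{TE} are the functions $P_{s,t}f$; for continuous $H$ and bounded continuous $f$, these are the usual viscosity solutions. All estimates will be stated for $P_{s,t}$.

Short-time smoothing is the estimate
\begin{equation}\label{Sm}
|P_{s,t}f(x)-P_{s,t}f(y)|\le C\|f\|_\infty\,|\cS(t-s)^{-1}(x-y)|,\qquad 0\le s<t\le s+1,
\end{equation}
for all $x,y$ and all bounded Borel $f$. For an operator of order $\sigma\in(0,2]$, the sharp scale is
\begin{equation}\label{scale}
\cS(t)=t^{1/\sigma}\diag(t^iI_{d_i})_{0\le i\le r}.
\end{equation}
Long-time decay is the exponential contraction of the semi-norms
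\[
[f]_{\phi,\theta}=\sup_{x\ne y}\frac{|f(x)-f(y)|}{(\phi(x)+\phi(y))(|x-y|^\theta\wedge1)},\qquad\theta\in[0,1].
\]

Porretta and Redaelli \cite[Theorem 1.2]{PR} recently obtained both properties under two sufficient conditions. The first is that $A>0$ or $\nu\gtrsim|z|^{-d_0-\sigma}dz$. The second is that, for some constant matrices $J_i$,
\begin{equation}\label{J}
D_{x^{i-1}}H^i\,J_i\,\xi\cdot\xi\ge|\xi|^2\qquad\forall\,\xi\in\R^{d_i}.
\end{equation}
(Their statement asks only that $\det(D_{x^{i-1}}H^iJ_i)$ be uniformly positive. Their proof uses \eqref{J}, and Example \ref{counter} shows that the determinant is not enough.) The first condition excludes operators with singular L\'evy measure, such as $-\sum_j(-\partial_j^2)^{\sigma/2}$. The second excludes drifts such as $H^1=|x^0|$.

Our main result replaces them with conditions that are necessary and sufficient. The diffusion enters through the real part of its symbol and through its drift at scale $h$,
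\[
\psi(\xi)=A\xi\cdot\xi+\int(1-\cos\xi\cdot z)\,\nu(dz),\qquad \beta_h=-\int_{h^{1/\sigma}<|z|\le1}z\,\nu(dz).
\]
Note that $\beta_h=0$ when $\nu$ is symmetric.

\begin{defn}[Non-flat drifts]\label{nonflat}
A Lipschitz cascade is \emph{non-flat} if there are $c>0$ and $h_0\in(0,1]$ with the following property. Let $1\le i\le r$, let $\xi\in\R^{d_i}$ be a unit vector, let $h\le h_0$, and let $\gamma$ solve $\dot\gamma=H(t,\gamma)+\beta_h$ on an interval $[s,s+h]$. Then there are $s'\in[s,s+h]$ and $e\in\R^{d_{i-1}}$, with $|e|\le h^{i-1+1/\sigma}$, such that
\[
\Bigl|\int_s^{s'}\xi\cdot\bigl(H^i(t,\gamma_t+e)-H^i(t,\gamma_t)\bigr)\,dt\Bigr|\ge c\,h^{i+1/\sigma}.
\]
\end{defn}

\begin{thm}\label{main}
Let $H$ be a Lipschitz cascade, and let $\cL$ have order at most $\sigma\in(0,2]$, that is, $\psi(\xi)\lesssim1+|\xi|^\sigma$. Then \eqref{Sm} holds with the scale \eqref{scale} if and only if
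\[
\liminf_{|\xi|\to\infty}|\xi|^{-\sigma}\psi(\xi)>0\qquad\text{and}\qquad H\text{ is non-flat}.
\]
\end{thm}

No density or symmetry of $\nu$ is needed, and no continuity of $DH$. The upper bound on $\psi$ only serves to fix the scale. Proposition \ref{own} gives the corresponding characterization for an arbitrary L\'evy operator, in its own scale, and shows that this scale is optimal.

There is a simple sufficient condition for non-flatness. Let $\cK_i$ be the closed convex hull of the essential range of $D_{x^{i-1}}H^i$. The condition is
\begin{equation}\label{M}
\text{every matrix in $\cK_i$ has rank $d_i$},\qquad 1\le i\le r.
\end{equation}
It is strictly weaker than \eqref{J}, and no weaker condition on the ranges of these blocks implies smoothing (Example \ref{hull}). Under \eqref{M} we can add weights and an arbitrary further diffusion, and pass to long times. A \emph{weight} is a continuous function $\phi\ge1$. It is \emph{moderate} if $\phi(x)\le C_\phi\phi(y)$ for $|x-y|\le1$. It is a \emph{Lyapunov function} if it tends to infinity at infinity and, for some $K_0,\varpi_0>0$,
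\begin{equation}\label{lyap}
P_{s,t}\phi\le K_0\bigl(\ee^{-\varpi_0(t-s)}\phi+1\bigr)\qquad\forall\,t\ge s\ge0.
\end{equation}
By It\^o's formula, \eqref{lyap} follows from the usual inequality $\cL\phi+H\cdot D\phi\le-\varpi_0\phi+C$.

\begin{thm}\label{second}
Let $H$ be a Lipschitz cascade satisfying \eqref{M}. Let $\cL$ be the sum of an operator \eqref{levy} with $\psi(\xi)\asymp|\xi|^\sigma$ for large $|\xi|$, and of any L\'evy operator on $\R^N$. Then:
\begin{enumerate}
\item if $\phi$ is a moderate weight, $|f|\le\phi$ and $0<t-s\le1$,
\begin{equation}\label{wSm}
|P_{s,t}f(x)-P_{s,t}f(y)|\le C\bigl(P_{s,t}\phi(x)+P_{s,t}\phi(y)\bigr)|\cS(t-s)^{-1}(x-y)|;
\end{equation}
\item if $\phi$ is a Lyapunov function, there are $K,\varpi>0$ such that
\begin{equation}\label{decay}
[P_{s,t}f]_{\phi,\theta}\le K\ee^{-\varpi(t-s)}[f]_{\phi,\theta}\qquad\forall\,t\ge s\ge0
\end{equation}
holds for $\theta=0$, and for all $\theta\in[0,1]$ if $\phi$ is also moderate;
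\item if $\phi$ is a Lyapunov function, any two solutions of \eqref{FPE} with the same mass satisfy
\[
\|\phi(m^1(t)-m^2(t))\|_\TV\le K\ee^{-\varpi t}\|\phi(m^1(0)-m^2(0))\|_\TV.
\]
\end{enumerate}
\end{thm}

The diffusions of \cite[Definition 1.1]{PR} have a Brownian or an isotropic stable summand, so Theorem \ref{second} contains \cite[Theorem 1.2]{PR}, read with \eqref{J}. Part (3) also drops the Harnack-type condition imposed on $\phi$ in \cite[Theorem 1.5]{PR}. Section \ref{setting} extends both theorems to several interacting chains of different orders.

Two limitations should be noted. Our constants come from compactness and are not explicit. Also, the characterization concerns smoothing: for long-time decay we only prove that \eqref{M} is sufficient.

\subsection{Relation to previous literature}
For Brownian noise, Delarue and Menozzi \cite{DM} proved two-sided density bounds for cascades whose blocks $D_{x^{i-1}}H^i$ are H\"older continuous in $x^{i-1}$ and range in a closed convex set of invertible matrices. Condition \eqref{M} is their convexity condition, without the regularity. Derivative bounds in the Brownian case can be found in \cite{CMPZ,Pi,WZ}.

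For jump noise, kernel estimates for the linear kinetic operator are given in \cite{HZ}. Marino and Menozzi \cite{MM} treat cascades in which $H^i$ is linear in $x^{i-1}$, and explain why their perturbative method stops there. The Malliavin calculus gives a nonlocal H\"ormander theorem for smooth coefficients, with unspecified rates \cite{HPZ}. It also gives the sharp gradient bound for $r=0$, cylindrical stable noise and $C^2$ drift \cite{KPP}, and gradient bounds for $r=1$, $C^2$ drift and a L\'evy measure with a $C^1$ density \cite{Zh}. Exponential ergodicity of kinetic systems with jumps is obtained by coupling in \cite{BW}. Some of these works allow multiplicative noise or H\"older drifts, which we do not consider. All of them give sufficient conditions only. In the kinetic case, non-flatness is related to the velocity averaging condition used by Zhu \cite{Zhu} to prove H\"older regularity.

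Our proof combines several known ideas. Deducing estimates from a Liouville theorem by blow-up goes back to Simon \cite{Si}; see \cite{RS,IS} for nonlocal and kinetic equations. The twisted operators of Lemma \ref{twist} are a standard tool for local limit theorems \cite{DS}. Applying a H\"older estimate to difference quotients is classical \cite{CC}. In long time we use Harris' theorem in the form of \cite{HM}, together with a backstepping construction \cite{KKK} which is a nonlinear version of the twisting matrix of \cite{PR}. The main new ingredient is a Liouville theorem for Lipschitz cascades, proved jointly with a H\"older estimate by induction on the length of the cascade.

\subsection{Notations}
Each block $\R^{d_i}$ is identified with a subspace of $\R^N$. We write $B^*$ for the transpose of $B$, $P_{s,t}(x,\cdot)$ for the law of $X^{s,x}_t$, and $\|\mu\|_\TV=\sup_{|f|\le1}\int f\,d\mu$. The constant $C$ may change from line to line, and $\lesssim$, $\asymp$ denote inequalities up to constants.

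\section{A model case: a nonlinear velocity field}

This section describes the argument informally and is not used later. Let $\nu$ be symmetric, and consider
\[
\partial_tu=\cL_vu+F(v)\cdot D_yu
\]
with $F$ Lipschitz. The velocity $v$ is constant along the curves $\gamma$. Non-flatness then means that, for each unit vector $\xi$, the function $\xi\cdot F$ oscillates by at least $c\rho$ on every ball of small radius $\rho$. This holds for $F(v)=|v|$ and for every bi-Lipschitz homeomorphism $F$.

Difference quotients of $u$ solve the same equation, up to a source bounded by $\|Du\|_\infty$. A H\"older estimate therefore gives a modulus of continuity for $Du$, and interpolation gives the Lipschitz estimate. The H\"older estimate follows by blow-up from a Liouville theorem for all limits of rescalings of the equation.

For the Liouville theorem, the Fourier transform in $y$ leads to the operators
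\[
g\mapsto\E\Bigl[\exp\Bigl(\ii\int_0^t\xi\cdot F(v+Z_s)\,ds\Bigr)g(v+Z_t)\Bigr],\qquad\xi\ne0,
\]
and we need them to be strict contractions in $L^\infty$. If one of them is not, then in a limit the phase depends only on the endpoints of the path. Paths starting at $v$ and $v+e$ can meet within a time of order $|e|^\sigma$, during which their phases separate by only $|e|^{1+\sigma}$. The phase thus has zero derivative with respect to its endpoints. This forces $DF^*\xi=0$ on a set of positive measure, which non-flatness forbids. For a longer cascade, the meeting of the paths comes from the H\"older estimate for the cascade with its last block removed.

\section{General setting, assumptions and main statements}\label{setting}

\subsection{Several chains and general scales}
Let $\R^N=\bigoplus_a\R^{d_a}$, where $a=(j,i)$ with $1\le j\le q$ and $0\le i\le r_j$. The blocks with the same $j$ form a \emph{chain}. The blocks $(j,0)$ are the \emph{heads}, and $V$ is their sum. Any other block $a=(j,i)$ is \emph{transported}, with predecessor $a^-=(j,i-1)$.

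A \emph{system} consists of scales $\ell_a\colon(0,\infty)\to(0,\infty)$, a Borel drift $H$ with $H(\cdot,0)$ locally integrable, a L\'evy process $Z$ in $V$ with $\E\ee^{\ii\xi\cdot Z_t}=\ee^{-t\Psi(\xi)}$, and vectors $\beta_h\in V$. We set $\cS(t)=\diag(\ell_a(t)I_{d_a})$ and keep the notation \eqref{SDE}. Systems always satisfy the following.

\begin{asss}
There are constants $\kappa,L$ and a nondecreasing function $\omega\le L$, with $\omega(0^+)=0$, such that:
\begin{itemize}
\item[(A1)] $\ell_a(1)=1$ and $(t/s)^{1/2}\le\ell_a(t)/\ell_a(s)\le(t/s)^\kappa$ for $s\le t$; for transported blocks, $\ell_a(t)=t\,\ell_{a^-}(t)$;
\item[(A2)] $H^a$ is Lipschitz in $x^b$ with a constant $L_{ab}\le L$; unless $b=a^-$, one has $L_{ab}\,h\,\ell_b(h)\le\omega(h)\,\ell_a(h)$ for $h\le1$;
\item[(A3)] for $h\le1$, the function $\Psi_h(\xi)=h\Psi(\cS(h)^{-1}\xi)+\ii h\,\beta_h\cdot\cS(h)^{-1}\xi$ satisfies $|\Psi_h|\le L$ on the unit ball of $V$.
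\end{itemize}
\end{asss}

We measure distances in units of time with the gauge $\gau y=\max_a\ell_a^{-1}(|y^a|)$. By (A1),
\begin{equation}\label{gauge}
\gau y\le|y|^{1/\kappa}\vee|y|^2,\qquad |y|\le C\gau y^{1/2}\ \text{ if }\gau y\le1.
\end{equation}

\subsection{Moving frames and rescaled systems}
Given $(t_0,x_0)$ and $h\le1$, let $\dot\gamma=H(t,\gamma)+\beta_h$ with $\gamma_{t_0}=x_0$. The process $\cS(h)^{-1}(X-\gamma)_{t_0+hs}$ solves \eqref{SDE} with the drift
\[
\tilde H(s,y)=h\,\cS(h)^{-1}\bigl(H(t,\gamma_t+\cS(h)y)-H(t,\gamma_t)\bigr),\qquad t=t_0+hs,
\]
and with a noise of exponent $\Psi_h$. With $\tilde\ell_a(k)=\ell_a(hk)/\ell_a(h)$ and $\tilde\beta_k=h\cS(h)^{-1}(\beta_{hk}-\beta_h)$, this is a system with the same constants. We call it a \emph{rescaling at scale $h$}. It has $\tilde H(s,0)=0$ and $\tilde\beta_1=0$. Its own rescalings at scale $k\le1/h$ are rescalings of the original system at scale $hk$.

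\begin{defn}[Non-degenerate and pure systems]
A system is \emph{non-degenerate} if there are $c>0$ and $h_0\in(0,1]$ such that every rescaling at a scale $h\le h_0$ satisfies:
\begin{itemize}
\item[(N1)] $\operatorname{Re}\Psi_h(\xi)\ge c$ for all unit vectors $\xi\in V$;
\item[(N2)] for every transported block $a$ and unit vector $\xi\in\R^{d_a}$, there are $\tau\in[0,1]$ and $e\in\R^{d_{a^-}}$, $|e|\le1$, with $|\int_0^\tau\xi\cdot\tilde H^a(s,e)\,ds|\ge c$.
\end{itemize}
A system is \emph{pure} if the heads have no drift, every other $H^a$ depends only on $(t,x^{a^-})$, and (A3) holds for all $h>0$. When we call a pure system non-degenerate, we require (N1) and (N2) for all $h>0$.
\end{defn}

\subsection{Smoothing and decay estimates}

\begin{prop}[Characterization of smoothing]\label{general}
A system satisfies \eqref{Sm} if and only if it is non-degenerate. In that case $C$ depends only on $N,\kappa,L,\omega,c,h_0$.
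\end{prop}

In the next statement, \eqref{M} refers to the closed convex hulls $\cK_a$ of the essential ranges of the blocks $D_{x^{a^-}}H^a$.

\begin{prop}[Weighted smoothing and decay]\label{general2}
Consider a system satisfying \textup{(N1)} and \eqref{M}, and add to its noise an independent L\'evy process $Z''$ in $\R^N$. Then the three conclusions of Theorem \ref{second} hold.
\end{prop}

For $\ell_{(j,i)}(t)=t^{i+1/\sigma_j}$, this includes \cite[Theorem 1.4]{PR}, read with \eqref{J}, when each diffusion there acts exactly on the head of its chain. Moreover, (A2) lets the chains interact with no loss in the scale: $H^a$ may depend on any block $x^b$ for which $t\ell_b(t)/\ell_a(t)\to0$ as $t\to0$.

\section{Main proofs}

Throughout this section, the structural constants $N,\kappa,L,\omega,c,h_0$ are fixed.

\subsection{Limits of rescalings: preliminary tools}

\begin{lem}[Compactness]\label{compact}
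Let $(\ell^n,H^n,Z^n,\beta^n)$ be rescalings of a sequence of systems at scales $h_n$. Assume either that $h_n\to0$ or that the systems are pure. Then, along a subsequence, there is a pure system $(\ell,G,Z,\beta)$ with the following properties.
\begin{enumerate}
\item $G(s,0)=0$, and $|\beta_k|\le Ck^{-1/2}$ for $k\le1$.
\item $\ell^n\to\ell$, $\Psi^n\to\Psi$ and $\int_0^tH^n(s,y)\,ds\to\int_0^tG(s,y)\,ds$, locally uniformly.
\item On a suitable probability space, $X^{n,s,x_n}\to X^{s,x}$ locally uniformly in time, in probability, whenever $x_n\to x$.
\item If the given systems are non-degenerate, so is the limit.
\end{enumerate}
\end{lem}

\begin{proof}
The scales converge by (A1) and Ascoli's theorem. The Lipschitz constant of $H^{n,a}$ in $x^b$ is at most $L$, and tends to zero unless $b=a^-$. We obtain $G$ by taking weak-$*$ limits of $H^n(\cdot,y)$ in $L^\infty$ for $y$ in a countable dense set, and extending by continuity in $y$.

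For each fixed $k>0$ and $n$ large, (A3) gives
\begin{equation}\label{symb}
|\Psi^n(\eta)+\ii\beta^n_k\cdot\eta|\le L/k\qquad\text{if }|\cS^n(k)\eta|\le1.
\end{equation}
Hence $|\beta^n_k-\beta^n_{k'}|\le2L\|\cS^n(k')\|/k$ for $k\le k'$. Since $\beta^n_1=0$, we get $|\beta_k^n|\le2Lk^\kappa$ for $k\ge1$. Summing over dyadic scales, we also get $|\beta^n_k|\le Ck^{-1/2}$ for $k\le1$. For $k\ge1$ and $n$ large, \eqref{symb} now yields $|\Psi^n(\eta)|\le L/k+2Lk^\kappa|\eta|$ when $|\eta|\le k^{-\kappa}$. So the laws of $Z^n_1$ are tight. A subsequence converges to an infinitely divisible law, and the exponents converge locally uniformly.

By a theorem of Skorokhod \cite[Theorem 15.17]{Ka}, L\'evy processes that converge in law at time $1$ can be realized so as to converge locally uniformly in probability. For any c\`adl\`ag path $X$, approximation by step functions shows that $\int_0^t(H^n-G)(s,X_s)\,ds\to0$ locally uniformly. Gronwall's lemma then gives (3).

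Finally, for each $k$ let $\beta_k$ be a limit point of $\beta^n_k$. Along the corresponding subsequence, the curves $\gamma$ at scale $k$ converge by the same argument. Thus (A3), (N1) and (N2) pass to the limit at every scale.
\end{proof}

Arguing by contradiction, we deduce that for every $\eps>0$ there is $R$ such that every rescaling of a pure system satisfies
\begin{equation}\label{tight}
\PP\Bigl(\sup_{s\le3}|X_s^{0,y}|>R\Bigr)\le\eps\qquad\text{if }\gau y\le1.
\end{equation}
We also note that, in a pure system, the map $x\mapsto X^{s,x}_t$ preserves Lebesgue measure for each path of the noise. Indeed, it adds to each block a function of the earlier blocks of its chain. The same is true of the flow of $G+\beta_k$.

\begin{lem}[Full rank almost everywhere]\label{rank}
Let $G$ be the drift of a non-degenerate limit in Lemma \ref{compact}. For every transported block $a$ and unit vector $\xi\in\R^{d_a}$, one has $|(D_{x^{a^-}}G^a)^*\xi|\ge c$ almost everywhere.
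\end{lem}

\begin{proof}
Set
\[
F_k(t,x)=\sup_{|e|\le\ell_{a^-}(k)}\frac{|\xi\cdot(G^a(t,x+e)-G^a(t,x))|}{\ell_{a^-}(k)},
\]
where $e\in\R^{d_{a^-}}$. By Rademacher's theorem, $F_k\to F_0:=|(D_{x^{a^-}}G^a)^*\xi|$ boundedly and almost everywhere as $k\to0$. Let $T_{k,s}(t,x)=(t+ks,\gamma_{t+ks})$, where $\dot\gamma=G(\cdot,\gamma)+\beta_k$ and $\gamma_t=x$. Condition (N2) gives
\[
\int_0^1F_k\circ T_{k,s}\,ds\ge c.
\]
The maps $T_{k,s}$ preserve Lebesgue measure. Since $k\beta_k\to0$, they tend to the identity locally uniformly, and uniformly in $s\in[0,1]$. Approximating $F_0$ by continuous functions, we find that $F_k\circ T_{k,s}\to F_0$ in $L^1_{\rm loc}$, uniformly in $s$. Hence $F_0\ge c$.
\end{proof}

\subsection{The Liouville theorem and the H\"older estimate}
We prove the following two statements by induction on the number $m$ of transported blocks.

\begin{itemize}
\item[$(\mathrm H_m)$] Every non-degenerate system satisfies, with a structural constant $C$,
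\begin{equation}\label{holder}
\|P_{s,t}(x,\cdot)-P_{s,t}(y,\cdot)\|_\TV\le C\Bigl(\frac{\gau{x-y}}{t-s}\Bigr)^{1/4},\qquad0<t-s\le1.
\end{equation}
\item[$(\mathrm L_m)$] In a pure non-degenerate system, let $v_t$, for $t=0,3,6,\dots$, be functions such that
\begin{equation}\label{harm}
\begin{gathered}
|v_t(x)-v_t(y)|\le\gau{x-y}^{1/4},\\
v_t(x)-v_t(y)=\E\bigl[v_{t+3}(X^{t,x}_{t+3})-v_{t+3}(X^{t,y}_{t+3})\bigr].
\end{gathered}
\end{equation}
Then each $v_t$ is constant.
\end{itemize}
In \eqref{harm} the two processes are driven by the same noise. Their distance is at most $C|x-y|$, so no moments of the noise are needed.

Consider a pure non-degenerate system with $m\ge1$ and drift $G$. Let $a$ be a transported block that is the last of its chain. Removing it leaves a pure non-degenerate \emph{subsystem} with $m-1$ transported blocks, whose process and transition operators we denote by $\hat X$ and $\hat P$. Given $\xi\in\R^{d_a}\setminus\{0\}$, define for points $x$ of the subsystem
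\[
\Theta^{s,x}_t=\int_s^t\xi\cdot G^a(\tau,\hat X_\tau^{s,x})\,d\tau,\qquad Q_{s,t}g(x)=\E\bigl[\ee^{\ii\Theta^{s,x}_t}g(\hat X^{s,x}_t)\bigr].
\]
By the Markov property, $Q_{s,t}Q_{t,t'}=Q_{s,t'}$.

\begin{lem}[Twisted contraction]\label{twist}
Assume $(\mathrm H_{m-1})$. There is $\vartheta=\vartheta(\xi)<1$ such that $\|Q_{s,s+3}g\|_\infty\le\vartheta\|g\|_\infty$ for all $s\ge0$ and all bounded Borel functions $g$.
\end{lem}

\begin{proof}
We start with a consequence of \eqref{tight}, applied to the rescaling at $(t,x)$ and scale $h\le1$. For every $\eps>0$ there is $R=R(\eps,\xi)$ such that, if $\gau{x-y}\le h$, there is a number $\Theta_0$ with
\begin{equation}\label{phase}
\PP\bigl(|\Theta^{t,z}_{t+h}-\Theta_0|>R\,\ell_a(h)\bigr)\le\eps\qquad\text{for both }z=x\text{ and }z=y.
\end{equation}

\emph{Step 1: an extremal function.} Suppose that the lemma fails. Rescaling at scale $1$ translates $g$ and adds a constant to the phase. So there are rescaled systems and functions $g^n$, with $|g^n|\le1$, such that $|Q^n_{0,3}g^n(0)|\to1$. Write $Q^n_{2,3}=Q^n_{2,2+h}Q^n_{2+h,3}$. By \eqref{phase} and $(\mathrm H_{m-1})$, for $\gau{x-y}\le h\le1$,
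\[
|Q^n_{2,3}g^n(x)-Q^n_{2,3}g^n(y)|\le C\bigl(\gau{x-y}/h\bigr)^{1/4}+2Rh^{1/2}+4\eps.
\]
The functions $Q_{2,3}^ng^n$ are therefore equicontinuous. By Ascoli's theorem and Lemma \ref{compact}, we obtain a limit system and a continuous function $g$ with $|g|\le1$ and $|Q_{0,2}g(0)|=1$. From now on we work in this limit system.

For $t\in[0,2]$, let $g_t=Q_{t,2}g$ and $U_t=\{|g_t|=1\}$. A random variable in the closed unit disc whose mean has modulus one is constant. Hence, for $x\in U_t$ and $t<t'\le2$,
\begin{equation}\label{cob}
\ee^{\ii\Theta^{t,x}_{t'}}g_{t'}(\hat X^{t,x}_{t'})=g_t(x)\quad\text{and}\quad\hat X^{t,x}_{t'}\in U_{t'}\qquad\text{almost surely}.
\end{equation}
In particular, $\hat P_{0,1}\mathbf 1_{U_1}$ equals $1$ at the origin. This function is continuous by $(\mathrm H_{m-1})$, and its integral is the Lebesgue measure of $U_1$, since the flow preserves measure. Thus $U_1$ has positive measure.

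\emph{Step 2: $g_t$ has zero derivative on $U_t$.} We claim that, for $t\in[1,3/2]$ and small $e\in\R^{d_{a^-}}$,
\begin{equation}\label{flat}
|g_t(x+e)-g_t(x)|\le C\gau e\,|e|\qquad\text{if }x,\,x+e\in U_t.
\end{equation}
Let $y=x+e$ and $h=K\gau e\le1/2$. By $(\mathrm H_{m-1})$, we can fix $K\ge1$ so that $\hat P_{t,t+h}(x,\cdot)$ and $\hat P_{t,t+h}(y,\cdot)$ differ by at most $1/4$ in total variation. Apply \eqref{phase} with $\eps=1/4$, and put
\[
E_z=\bigl\{p:\ |\ee^{\ii\Theta_0}g_{t+h}(p)-g_t(z)|\le R\,\ell_a(h)\bigr\},\qquad z\in\{x,y\}.
\]
By \eqref{cob}, $\hat P_{t,t+h}(z,E_z)\ge3/4$. So $\hat P_{t,t+h}(x,E_x\cap E_y)\ge1/4$, and the two sets intersect. It follows that $|g_t(x)-g_t(y)|\le2R\ell_a(h)$. Since $\ell_a(h)=h\ell_{a^-}(h)\le K^{1+\kappa}\gau e|e|$, this proves \eqref{flat}.

\emph{Step 3: the contradiction.} No drift of the subsystem depends on $x^{a^-}$, so $\hat X^{1,x+e}=\hat X^{1,x}+e$. Let $x,x+e\in U_1$ and $\tau\in(1,3/2]$. Use \eqref{cob} at both points, and \eqref{flat} at the times $1$ and $\tau$. We obtain, almost surely,
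\[
\bigl|\exp\bigl(\ii(\Theta^{1,x+e}_\tau-\Theta^{1,x}_\tau)\bigr)-1\bigr|\le C\gau e|e|.
\]
The difference of the phases is at most $L|\xi||e|$, which is small. Therefore
\begin{equation}\label{oe}
\Bigl|\int_1^\tau\xi\cdot\bigl(G^a(s,\hat X_s^{1,x}+e)-G^a(s,\hat X^{1,x}_s)\bigr)\,ds\Bigr|\le C\gau e|e|=o(|e|).
\end{equation}
By Fubini's theorem, almost every $x\in U_1$ has the following two properties.
\begin{itemize}
\item For each basis vector $e_j$ of $\R^{d_{a^-}}$, there are nonzero $\delta_n\to0$ with $x+\delta_ne_j\in U_1$.
\item Almost surely, for almost every $s\in(1,3/2)$, the map $G^a(s,\cdot)$ is differentiable at $\hat X^{1,x}_s$ and $(DG^a)^*\xi\ne0$ there.
\end{itemize}
The second property uses Lemma \ref{rank} and the preservation of measure. Fix such a point $x$, take $e=\delta_ne_j$ in \eqref{oe}, and divide by $\delta_n$. By dominated convergence, almost surely,
\[
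\int_1^\tau DG^a(s,\hat X_s^{1,x})^*\xi\,ds=0\qquad\text{for all rational }\tau\in(1,3/2].
\]
So the integrand vanishes for almost every $s$, which contradicts the second property.
\end{proof}

\begin{lem}[Liouville theorem]\label{liou}
$(\mathrm L_0)$ holds. For $m\ge1$, $(\mathrm H_{m-1})$ and $(\mathrm L_{m-1})$ imply $(\mathrm L_m)$.
\end{lem}

\begin{proof}
Let $m\ge1$, let $a$ be as above, and write $x=(\hat x,x^a)$. Translations in $x^a$ commute with the flow. Hence, for fixed $e\in\R^{d_a}$, the functions $w_t=v_t(\cdot+e)-v_t$ are uniformly bounded and satisfy $w_t=P_{t,t+3}w_{t+3}$.

Fix $\xi\ne0$. Let $W_t$ be the convolution of $w_t$, in the variable $x^a$, with a Schwartz function whose Fourier transform is supported in the ball $B_\delta(\xi)$. Then $W_t=P_{t,t+3}W_{t+3}$, and $M=\sup_t\|W_t\|_\infty$ is finite. Write $W_t=\ee^{\ii\xi\cdot x^a}\tilde W_t$. Bernstein's inequality gives $|D_{x^a}\tilde W_t|\le C\delta M$. Let $\gamma$ be the curve of the rescaling at $(t,x)$ and scale $1$, and let $g=\tilde W_{t+3}(\cdot,\gamma^a_{t+3})$. Then
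\[
|W_t(x)|\le|Q_{t,t+3}g(\hat x)|+M\,\E\bigl[2\wedge C\delta|X^{t,x}_{t+3}-\gamma_{t+3}|\bigr].
\]
The first term is at most $\vartheta M$ by Lemma \ref{twist}. By \eqref{tight}, the expectation tends to zero with $\delta$, uniformly in $(t,x)$. So $M=0$ when $\delta$ is small, depending only on $\xi$.

Thus the Fourier transform of the bounded function $w_t(\hat x,\cdot)$ is supported at the origin, and $w_t$ does not depend on $x^a$. It follows that $v_t(x+ne)-v_t(x)=nw_t(x)$ for all $n\in\mathbb N$. The left-hand side is $O(n^{1/2})$ by \eqref{gauge}, so $w_t=0$. As $e$ is arbitrary, $v_t$ does not depend on $x^a$, and $(\mathrm L_{m-1})$ applies.

For $m=0$ we repeat the argument with the whole variable $x$ in place of $x^a$. Now $g$ is a constant, and $Q_{t,t+3}$ is multiplication by $\ee^{-3\Psi(\xi)}$. This number has modulus less than one, by (N1) at the scale $h$ for which $|\cS(h)\xi|=1$.
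\end{proof}

\begin{lem}[Blow-up]\label{blow}
$(\mathrm L_m)$ implies $(\mathrm H_m)$.
\end{lem}

\begin{proof}
It is enough to test \eqref{holder} with Lipschitz functions $f$ such that $|f|\le1$. Let $u(s,\cdot)=P_{s,T}f$ and
\[
M=\sup_{0<T-s\le1}\ \sup_{x\ne y}\Bigl(\frac{T-s}{\gau{x-y}}\Bigr)^{1/4}|u(s,x)-u(s,y)|.
\]
Since $u$ is bounded and Lipschitz in $x$, $M$ is finite by \eqref{gauge}. Suppose that $M_n\to\infty$ for a sequence of systems, times $T_n$ and functions $f_n$. Choose $s_n,x_n,y_n$ at which the expression exceeds $M_n/2$, and let $h_n=\gau{x_n-y_n}$. As $|u_n|\le1$, we have $K_n:=(T_n-s_n)/h_n\to\infty$. In particular, $h_n\to0$.

Rescale at $(s_n,y_n)$ and scale $h_n$, with curve $\gamma^n$ and rescaled gauge $\gau\cdot_n$. For $0\le t<K_n$, set
\[
v^n_t(x)=K_n^{1/4}M_n^{-1}\,u_n\bigl(s_n+h_nt,\ \gamma^n_{s_n+h_nt}+\cS_n(h_n)x\bigr).
\]
These functions satisfy the identity in \eqref{harm} for the rescaled system. Moreover,
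\[
|v^n_t(x)-v^n_t(y)|\le(1-t/K_n)^{-1/4}\gau{x-y}_n^{1/4},\qquad|v^n_0(z_n)-v_0^n(0)|\ge\tfrac12,
\]
for some $z_n$ with $\gau{z_n}_n=1$. Along a subsequence, the systems converge as in Lemma \ref{compact}, the points $z_n$ converge, and $v^n_t-v^n_t(0)\to v_t$ locally uniformly for $t=0,3,6,\dots$. By bounded convergence, the limits satisfy \eqref{harm}. But $v_0$ is not constant, which contradicts $(\mathrm L_m)$.
\end{proof}

Lemmas \ref{liou} and \ref{blow} close the induction, so \eqref{holder} holds for every non-degenerate system.

\subsection{Proof of the smoothing estimates}

\begin{lem}[From H\"older to Lipschitz]\label{lip}
Consider a non-degenerate system and a moderate weight $\phi$. Assume that $\phi\equiv1$ or that $Z$ has bounded jumps. Then \eqref{wSm} holds. In the first case the constant is structural. In the second it also depends on $C_\phi$ and on the law of $Z$.
\end{lem}

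\begin{proof}
Fix $t$, and consider only times in $[t-1,t]$. Let $\bar\phi(s,x)=\phi(\gamma_t)$, where $\dot\gamma=H(\cdot,\gamma)$ and $\gamma_s=x$. The weights $\bar\phi(s,\cdot)$ are moderate, uniformly in $s$. By Gronwall's lemma, for $s\le s'\le t$,
\[
\bigl|\log\bar\phi(s',X^{s,x}_{s'})-\log\bar\phi(s,x)\bigr|\le C\Bigl(1+\sup_{s\le\tau\le t}|Z_\tau-Z_s|\Bigr).
\]
If the jumps are bounded, this supremum has all exponential moments. Hence, in both cases,
\begin{equation}\label{mom}
P_{s,s'}\bigl(\bar\phi(s',\cdot)^2\bigr)\le C\bar\phi(s,\cdot)^2,\qquad P_{s,t}\phi\asymp\bar\phi(s,\cdot).
\end{equation}

Estimate \eqref{wSm} is a bound on a weighted total variation, so we may assume that $f$ is bounded and Lipschitz. Let $u(s,\cdot)=P_{s,t}f$. Then $|u|\le C\bar\phi$, and
\[
M=\sup_{s<t}\bigl\|\bar\phi(s,\cdot)^{-1}\,\cS(t-s)Du(s,\cdot)\bigr\|_\infty
\]
is finite. Fix $s$, and write $\tau=t-s$ and $|y|_\tau=|\cS(\tau)^{-1}y|\ge|y|$. Let $\delta,\rho\in(0,1/2]$, let $s'=s+\delta\tau$, and take $e$ with $0<|e|_\tau\le\rho$. Put $w_s=u(s,\cdot+e)-u(s,\cdot)$, and define $w_{s'}$ in the same way. By (A1), $|y|_{t-s'}\le2^\kappa|y|_\tau$, so that $|w_{s'}|\le CM|e|_\tau\bar\phi(s',\cdot)$.

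By (A2), $H$ has Lipschitz constant $C/\tau$ in the norm $|\cdot|_\tau$. Hence $|X^{s,x+e}_{s'}-X^{s,x}_{s'}-e|_\tau\le C\delta|e|_\tau$, and
\[
|w_s(x)-P_{s,s'}w_{s'}(x)|=\bigl|\E\bigl[u(s',X_{s'}^{s,x+e})-u(s',X_{s'}^{s,x}+e)\bigr]\bigr|\le C\delta M|e|_\tau\bar\phi(s,x).
\]
If $|x-y|_\tau\le\rho$, then $\gau{x-y}\le\tau\rho^{1/\kappa}$. We estimate $P_{s,s'}w_{s'}(x)-P_{s,s'}w_{s'}(y)$ by the Cauchy--Schwarz inequality for the measure $|P_{s,s'}(x,\cdot)-P_{s,s'}(y,\cdot)|$, using \eqref{holder} and \eqref{mom}. This gives
\[
|w_s(x)-w_s(y)|\le C\bigl(\delta+(\rho^{1/\kappa}/\delta)^{1/8}\bigr)M|e|_\tau\bar\phi(s,x)\le\tfrac12M|e|_\tau\bar\phi(s,x),
\]
if we fix first $\delta$ and then $\rho$ small enough. Average this inequality over $y=x+je$, for $0\le j<n=\lfloor\rho/|e|_\tau\rfloor$. The average of $w_s(y)$ telescopes to $(u(s,x+ne)-u(s,x))/n$, so
\[
|w_s(x)|\le\bigl(\tfrac12M+C/\rho\bigr)|e|_\tau\,\bar\phi(s,x).
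\]
Letting $e\to0$, we get $M\le2C/\rho$. Together with \eqref{mom}, this proves \eqref{wSm} when $|x-y|_\tau\le1$. When $|x-y|_\tau>1$, it follows from $|P_{s,t}f|\le P_{s,t}\phi$.
\end{proof}

\begin{proof}[\bfseries Proof of Proposition \ref{general}]
Sufficiency is Lemma \ref{lip} with $\phi\equiv1$.

Suppose now that \eqref{Sm} holds and that the system is degenerate. For each $n$, some rescaling at a scale $h_n\le1/n$ violates (N1) or (N2) with $c=1/n$. Let $(\ell,G,Z,\beta)$ be a limit given by Lemma \ref{compact}. It satisfies \eqref{Sm}, in its own scale, for all $t>s$ and all bounded continuous $f$. Moreover, one of the following two cases occurs.

\emph{Case 1: $\operatorname{Re}\Psi(\xi)=0$ for a unit vector $\xi\in V$.} For $f(x)=\ee^{\ii\xi\cdot x}$ we have $P_{0,t}f=\ee^{-t\Psi(\xi)}f$. Then $|f(x)-f(0)|\le C|\cS(t)^{-1}x|$ for all $t$. Letting $t\to\infty$ gives a contradiction.

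\emph{Case 2: for a transported block $a$ and a unit vector $\xi\in\R^{d_a}$, the function $\xi\cdot G^a(s,\cdot)$ vanishes on $\{|x^{a^-}|\le1\}$ for almost every $s\le1$.} Fix $t\in(0,1]$ so small that, with probability at least $3/4$, the block $a^-$ of $X^{0,0}$ stays in the unit ball up to time $t$. This block is the same for $X^{0,\eps\xi}$. On that event, $\xi\cdot X^{0,0}_t=0$ and $\xi\cdot X_t^{0,\eps\xi}=\eps$. For $f(x)=1\wedge(|\xi\cdot x|/\eps)$ we obtain $P_{0,t}f(\eps\xi)-P_{0,t}f(0)\ge1/2$. This contradicts \eqref{Sm} as $\eps\to0$.
\end{proof}

\begin{proof}[\bfseries Proof of Proposition \ref{general2}, part (1)]
Mollifying $H$ in $x$, we see that, for almost every $t$,
\begin{equation}\label{mean}
H^a(t,x+e)-H^a(t,x)\in\cK_a\,e\qquad\forall\,x\in\R^N,\ e\in\R^{d_{a^-}}.
\end{equation}
By \eqref{M} and compactness, there is $\mu>0$ such that, for each unit vector $\xi$, the convex set $\{B^*\xi:B\in\cK_a\}$ has distance at least $\mu$ from the origin. The direction $e(\xi)$ of its nearest point satisfies
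\begin{equation}\label{sep}
\xi\cdot B\,e(\xi)\ge\mu\qquad\forall\,B\in\cK_a.
\end{equation}
Thus (N2) holds with $c=\mu$. It also holds, with the same constant, for the drift $H(t,x+\zeta_t)$, for any c\`adl\`ag path $\zeta$.

Move the jumps of $Z$ larger than $1$ into $Z''$. This changes $\Psi_h$ by $O(h)$, so (A3) and (N1) persist with other constants. Conditionally on $Z''-Z''_s=\zeta$, the process $X-\zeta$ has drift $H(t,x+\zeta_t)$ and noise $Z$. Lemma \ref{lip} applies to it, with the weight $\phi(\cdot+\zeta_t)$ and a constant independent of $\zeta$. Taking the expectation over $\zeta$ gives \eqref{wSm}.
\end{proof}

\section{Main applications: Lipschitz cascades}

We return to a single chain and to the operator \eqref{levy}. Its size at the length $\rho$ is measured by
\[
\Lambda(\rho)=\rho^{-2}\Bigl(\tr A+\int(|z|^2\wedge\rho^2)\,\nu(dz)\Bigr).
\]
Given a scale $\ell_0$ as in (A1), let $\ell_i(t)=t^i\ell_0(t)$ and $\beta_h=-\int_{\ell_0(h)<|z|\le1}z\,\nu(dz)$. Every Lipschitz cascade satisfies (A2) with $\omega(h)=Lh$. By the L\'evy--Khintchine formula,
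\begin{equation}\label{pruitt}
|\Psi_h(\xi)|\le2h\,\Lambda(\ell_0(h))\qquad\text{for }|\xi|\le1.
\end{equation}

\begin{proof}[\bfseries Proof of Theorems \ref{main} and \ref{second}]
Take $\ell_0(t)=t^{1/\sigma}$. Averaging $\psi$ over a ball gives $\Lambda(\rho)\le C\sup_{|\xi|\le1/\rho}\psi(\xi)$. So (A3) follows from \eqref{pruitt} and the upper bound on $\psi$. Condition (N1) is the lower bound on $\psi$, and (N2) is Definition \ref{nonflat}. The theorems are therefore special cases of Propositions \ref{general} and \ref{general2}. The proof of the latter is completed in Section \ref{long}.
\end{proof}

Now let $\cL$ be any operator \eqref{levy} with $A\ne0$ or $\nu$ infinite. Then $\Lambda$ decreases continuously and strictly from $\infty$ to $0$. The \emph{natural scale} $\lambda$ of $\cL$ is defined by $\Lambda(\lambda(t))=1/t$.

\begin{prop}[Arbitrary L\'evy operators]\label{own}
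Let $H$ be a Lipschitz cascade.
\begin{enumerate}
\item If \eqref{Sm} holds with $\cS(t)=\lambda'(t)\diag(t^iI_{d_i})$ for a positive function $\lambda'$, then $\lambda'(t)\lesssim\lambda(t/2)$ for $t\le1$.
\item It holds with $\lambda'=\lambda$ if and only if $\lambda$ is comparable on $(0,1]$ to a scale $\ell_0$ as in \textup{(A1)}, and the resulting system is non-degenerate.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $h\le1$ and $\rho=\lambda(h/2)$. With probability at least $\ee^{-2}$, the process $Z$ has no jump larger than $\rho$ in $[0,h]$. The rest of $Z$ is independent of those jumps. It is a linear function plus a martingale whose variance at time $h$ is at most $4\rho^2$. By Doob's inequality, $Z$ stays within $3\rho$ of that linear function on $[0,h]$ with probability at least $p=\ee^{-2}/2$.

We use the norm $|\diag(\rho h^iI_{d_i})^{-1}y|$, in which $H$ has Lipschitz constant $C/h$. By Gronwall's lemma, $P_{0,h}(x,\cdot)$ gives mass at least $p$ to a ball $B(x)$ of radius $C$, whose center is a $C$-bi-Lipschitz function of $x$. Fix $n>2/p$, and choose points $x_1,\dots,x_n$, at mutual distances bounded independently of $h$, whose balls are disjoint. For some $j$ we have $P_{0,h}(x_1,B(x_j))<p/2$, whereas $P_{0,h}(x_j,B(x_j))\ge p$. Then \eqref{Sm} gives $p/2\le C\rho/\lambda'(h)$.

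(2) Since $\rho^2\Lambda(\rho)$ is nondecreasing, $\lambda(t)\ge\sqrt2\,\lambda(t/2)$. If \eqref{Sm} holds with $\lambda'=\lambda$, then also $\lambda(t)\le C\lambda(t/2)$ for $t\le1$, by (1). Interpolate $\lambda/\lambda(1)$ by power functions between consecutive dyadic times, and extend it by $t^{1/2}$ for $t\ge1$. This gives a scale $\ell_0$ comparable to $\lambda$ on $(0,1]$. For any such scale, (A3) follows from \eqref{pruitt}. Both implications now follow from Proposition \ref{general}.
\end{proof}

\begin{exa}[On the convex hull condition]\label{hull}
Suppose that a convex combination $\sum p_jB_j$ of matrices has rank less than $d_i$, and let the unit vector $\xi$ be orthogonal to its range. Take $H^i=B(t)x^{i-1}$, where $B(t)$ cycles through the $B_j$ with time proportions $p_j$ and with a period that tends to zero as $t\to\infty$. For fixed $h$, the integral in Definition \ref{nonflat} tends to zero as $s\to\infty$, so \eqref{Sm} fails. Hence \eqref{M} cannot be weakened as a condition on the ranges alone.

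To see that \eqref{M} is weaker than \eqref{J}, let $\cK$ be the set of $2\times2$ matrices $I+E$ such that each row of $E$ has $\ell^1$-norm at most $0.9$. It is convex and consists of invertible matrices. The set of matrices $J$ such that $BJ\xi\cdot\xi\ge|\xi|^2$ for all $B\in\cK$ is convex and invariant under conjugation by signed permutations. If it were not empty, averaging would show that it contains a positive multiple of $I$. But $\left(\begin{smallmatrix}0.1&0\\0.9&1\end{smallmatrix}\right)\in\cK$ has an indefinite symmetric part.
\end{exa}

\begin{exa}[Pointwise full rank is not enough]\label{counter}
Let $x^0=(p,w)$ and $x^1=(q,z)$ belong to $\R\times\mathbb C\simeq\R^3$. Let $j$ be a zero of the Bessel function of order $0$, so that $\int_0^{2\pi}\ee^{\ii j\sin q}dq=0$. Let $\chi$ be smooth, with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. Take
\[
\cL=\Delta_{x^0},\qquad H^0=0,\qquad H^1=\bigl(p,\ \ee^{\ii j\chi(|w|)\sin q}\,w\bigr).
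\]
This drift is autonomous and smooth, and all its derivatives are bounded. A rotation of $w$ by an angle depending on $|w|$ preserves area and orientation, so $\det D_{x^0}H^1\equiv1$.

The curve $\gamma_t=(p,0,pt,0)$ solves $\dot\gamma=H(\gamma)$. For $\xi$ in the $z$-plane and $|e|\le1$, the integral in Definition \ref{nonflat} is bounded by $|\int_s^{s'}\ee^{\ii j\sin(pt)}dt|\le2\pi/|p|$. Letting $p\to\infty$, we see that $H$ is not non-flat. By Theorem \ref{main}, estimate \eqref{Sm} fails.
\end{exa}

\section{Long-time contractivity}\label{long}

It remains to prove parts (2) and (3) of Proposition \ref{general2}, whose assumptions are in force throughout this section. A one-sided noise cannot push a single trajectory in every direction. We therefore steer the difference of two trajectories, by a feedback that works for all the matrices in the sets $\cK_a$ at once.

\begin{lem}[Nonlinear twist]\label{feedback}
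There are Lipschitz, positively $1$-homogeneous maps $v\colon\R^N\to V$ and $\cN\colon\R^N\to\R$, with $\cN(y)\asymp|y|$, such that
\[
\cN\bigl(y+\tau(By+v(y))\bigr)\le(1-\tau+C\tau^2)\,\cN(y),\qquad0\le\tau\le1,
\]
for every matrix $B$ whose only nonzero blocks are $B_{aa^-}\in\cK_a$.
\end{lem}

\begin{proof}
We may treat each chain separately and add the resulting functions $\cN$. So let $y=(y^0,\dots,y^r)$. Use \eqref{sep}, a smooth partition of unity on the unit sphere, and homogeneous extension. After multiplication by a constant, this gives Lipschitz, positively $1$-homogeneous maps $\Gamma_i\colon\R^{d_i}\to\R^{d_{i-1}}$ such that $\xi\cdot B\,\Gamma_i(\xi)\ge|\xi|^2$ for all $B\in\cK_i$. For constants $\alpha_i>0$, set
\[
z^r=y^r,\qquad z^{i-1}=y^{i-1}+\alpha_i\Gamma_i(z^i),\qquad v(y)=-\alpha_0z^0.
\]
The map $y\mapsto z$ is bi-Lipschitz. The difference $z^i-y^i$ is a Lipschitz function of $(y^{i+1},\dots,y^r)$ that involves only $\alpha_{i+1},\dots,\alpha_r$. Hence, along a solution of $\dot y=By+v(y)$, we have almost everywhere
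\[
\frac d{dt}|z^i|\le-\alpha_i|z^i|+L|z^{i-1}|+C_i\sum_{j\ge i}|z^j|,
\]
where $z^{-1}=0$ and $C_i$ does not depend on $\alpha_0,\dots,\alpha_i$. For $i=r,r-1,\dots,0$, in this order, choose $\eps_i=1/(1+C_i)$ and $\alpha_i=(L+r+2)/\eps_i$. Then $\cN=\sum_i\eps_i|z^i|$ satisfies $\frac d{dt}\cN\le-\sum_j|z^j|\le-\cN$. The claim follows, since the solution starting from $y$ equals $y+\tau(By+v(y))+O(\tau^2|y|)$ at time $\tau$.
\end{proof}

\begin{lem}[Following a line]\label{tube}
Let $\Xi=Z-\tilde Z$, where $\tilde Z$ is an independent copy of $Z$. For all $\tau,\eta,R>0$,
\[
\inf_{v\in V,\ |v|\le R}\PP\Bigl(\sup_{s\le\tau}|\Xi_s-sv|\le\eta\Bigr)>0.
\]
\end{lem}

\begin{proof}
Since $\eta$ is arbitrary, a finite net reduces the claim to a single $v$. Let $A$ and $\nu$ be the diffusion matrix and the L\'evy measure of $Z$. By (N1), $\operatorname{Re}\Psi$ is unbounded on every line through the origin of $V$. Hence, for each $\eps>0$, the range of $A$ and $B_\eps\cap\operatorname{supp}\nu$ together span $V$. Write $v=v_0+\sum_jc_jz_j$, with $v_0$ in the range of $A$ and at most $N$ points $z_j\in\operatorname{supp}\nu$ such that $0<|z_j|<\eps$.

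The L\'evy measure of $\Xi$ is symmetric, and its support contains the points $\pm z_j$. For $\eps'<\min|z_j|$, split $\Xi$ into three independent parts: the Brownian part, the martingale of jumps smaller than $\eps'$, and a compound Poisson process. With positive probability, the first stays within $\eps$ of $sv_0$. By Doob's inequality, so does the second within $\eps$ of $0$, if $\eps'$ is small. With positive probability, the third makes jumps close to $\operatorname{sgn}(c_j)z_j$ at times close to the multiples of $1/|c_j|$, and no others. It then stays within $2N\eps$ of $s(v-v_0)$. Taking $\eps$ small completes the proof.
\end{proof}

\begin{lem}[Overlap]\label{overlap}
For every $R>0$ there are $T,\delta>0$ such that $\|P_{s,t}(x,\cdot)-P_{s,t}(x',\cdot)\|_\TV\le2-\delta$ whenever $|x-x'|\le R$ and $t\ge s+T$.
\end{lem}

\begin{proof}
Let $X$ and $X'$ start from $x$ and $x'$ at time $s$, with noises $Z+Z''$ and $\tilde Z+Z''$. For $h\le1$, set $Y_t=\cS(h)^{-1}(X-X')_{s+ht}$. Its noise is $\Xi^h_t=\cS(h)^{-1}(\Xi_{s+ht}-\Xi_s)$, to which Lemma \ref{tube} also applies. Let $\tau\le1$, suppose that $Y_t=y$, and consider the event
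\begin{equation}\label{event}
\sup_{0\le t'\le\tau}|\Xi^h_{t+t'}-\Xi^h_t-t'v(y)|\le\eta.
\end{equation}
On this event, Gronwall's lemma gives $|Y-y|\le C(\tau|y|+\eta)$ on $[t,t+\tau]$. By (A2), \eqref{mean} and the convexity of the sets $\cK_a$,
\[
Y_{t+\tau}=y+\tau(By+v(y))+O\bigl((\omega(h)+\tau)\tau|y|+\eta\bigr),
\]
for some random matrix $B$ as in Lemma \ref{feedback}. The constants do not depend on $h$, $\tau$ or $\eta$. Fixing $h$ and $\tau$ small, we obtain
\[
\cN(Y_{t+\tau})\le(1-\tau/2)\,\cN(y)+C\eta.
\]
Given $\eps>0$, we can thus choose $\eta$ and $n$, depending on $R$, so that $|Y_{n\tau}|\le\eps$ if \eqref{event} occurs at $t=0,\tau,\dots,(n-1)\tau$. Along these steps $Y$ stays bounded. By Lemma \ref{tube}, each event has conditional probability at least some $p>0$, independent of $s,x,x'$.

So $|X-X'|\le\eps$ at time $s+nh\tau$, with probability at least $p^n$. By \eqref{wSm} with $\phi\equiv1$, we can choose $\eps$ so that the laws starting from two such points differ by at most $1$ in total variation after one unit of time. The lemma follows with $T=nh\tau+1$ and $\delta=p^n$.
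\end{proof}

\begin{proof}[\bfseries Proof of Proposition \ref{general2}, parts (2) and (3)]
We first treat $\theta=0$, following \cite{HM}. For any weight $\Phi$, if $[f]_{\Phi,0}\le1$, then $|f-\bar c|\le\Phi$ for the constant $\bar c=\sup(f-\Phi)$.

Apply Lemma \ref{overlap} with $R$ larger than the diameter of $\{\phi\le8K_0\}$, and increase $T$ so that $K_0\ee^{-\varpi_0T}\le1/2$. Let $\eps=\delta/(4K_0)$, $\Phi=1+\eps\phi$ and $P=P_{s,s+T}$. For $|f|\le\Phi$ and $S=\phi(x)+\phi(y)$, \eqref{lyap} gives
\[
|Pf(x)-Pf(y)|\le\|P(x,\cdot)-P(y,\cdot)\|_\TV+\eps(S/2+2K_0)\le
\begin{cases}2+\frac34\eps S&\text{if }S\ge8K_0,\\[2pt] 2-\frac\delta2+\frac12\eps S&\text{if }S<8K_0.\end{cases}
\]
In both cases this is at most $\vartheta(2+\eps S)$ for a fixed $\vartheta<1$. Hence $[Pf]_{\Phi,0}\le\vartheta[f]_{\Phi,0}$. We iterate this inequality, and use $P_{s,t}\phi\le2K_0\phi$ on the remaining interval. Since $\Phi\asymp\phi$, we obtain \eqref{decay} for $\theta=0$.

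In particular, if $|f|\le\phi$, then $|P_{0,t}f-\bar c|\le K\ee^{-\varpi t}\phi$ for some constant $\bar c$. Integrating against $m^1(0)-m^2(0)$, which has zero mass, gives part (3).

Finally, let $\phi$ be moderate and $\theta\in(0,1]$. For $t-s\le1$, \eqref{decay} follows from $|X^{s,x}_t-X^{s,y}_t|\le C|x-y|$ and \eqref{lyap}. For $t-s\ge1$, apply \eqref{wSm} on $[s,s+1]$ to $P_{s+1,t}f$ minus a constant. This gives
\[
[P_{s,t}f]_{\phi,\theta}\le[P_{s,t}f]_{\phi,1}\le C[P_{s+1,t}f]_{\phi,0}\le C\ee^{-\varpi(t-s)}[f]_{\phi,0}\le C\ee^{-\varpi(t-s)}[f]_{\phi,\theta}.\qedhere
\]
\end{proof}

\end{document}
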